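\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\cM}{\mathrm{M}}
\newcommand{\cwM}{\mathrm{wM}}
\newcommand{\cN}{\mathrm{N}}
\newcommand{\cT}{\mathrm{T}}
\newcommand{\cDN}{\mathrm{DN}}
\newcommand{\cO}{\overline{\overline{\Omega}}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sequence space representations of weighted $(PLB)$-spaces]{Sequence space representations of weighted $(PLB)$-spaces of ultradifferentiable functions}
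\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the weighted $(PLB)$-spaces of ultradifferentiable functions of Debrouwere and Neyt are isomorphic to explicit sequence spaces as soon as the associated Gelfand-Shilov space is non-trivial. The isomorphism is given by interpolating wavelets and covers the Beurling and the Roumieu case. It extends the known characterization of the ultrabornological spaces in this class to weight systems that satisfy no nuclearity condition, and it yields the conjectured representations of the multiplier spaces of Gelfand-Shilov spaces. We also express the non-triviality assumption as a growth condition, and we prove that every non-trivial classical Gelfand-Shilov space contains a pair of dual Gabor windows.
\end{abstract}
\maketitle

\section{Introduction}

Two classical theorems describe the locally convex structure of the space $\mathcal{O}_M$ of slowly increasing smooth functions. Grothendieck \cite{Groth} proved that it is ultrabornological. Valdivia \cite{Valdivia} strengthened this by identifying it with the sequence space $s\,\widehat{\otimes}\,s'$.

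Debrouwere and Neyt \cite{DN1} extended Grothendieck's theorem to the $(PLB)$-spaces $\ZZ^{[\omega]}_{[\V]}$ of ultradifferentiable functions defined by a weight function $\omega$ and a weight system $\V$. These include the multiplier spaces of the Gelfand-Shilov spaces $\SSS^{[\omega]}_{[\V]}$. Their main result \cite[Theorem 5.1]{DN1} concerns systems satisfying a moderateness condition $[\cM]$ and a nuclearity condition $[\cN]$. It states that $\ZZ^{[\omega]}_{[\V]}$ is ultrabornological, or barrelled, precisely when $\V$ satisfies $(\cDN)$ in the Beurling case and $(\cO)$ in the Roumieu case, provided that $\SSS^{[\omega]}_{[\V]}$ is \emph{Gabor accessible}, i.e., contains a pair of dual Gabor windows. In \cite{DN2} they weakened the last assumption to $\SSS^{[\omega]}_{[\V]}\neq\{0\}$.

The analogue of Valdivia's theorem is known only in special cases. It was obtained in \cite{DN4} for $d=1$ and weight systems $\V_\eta$ generated by a weight function $\eta$, in the Beurling case if $\SSS^{(\omega)}_{(\eta)}$ is Gabor accessible, and in both cases if $\SSS^{[\omega]}_{[\eta]}$ contains a window generating a Wilson basis. In \cite[Section 6]{DN4} it is conjectured that non-triviality suffices in the Beurling case and that a similar representation holds in the Roumieu case. The spaces $\SSS^{[\omega]}_{[\eta]}$ themselves are treated with the same tools in \cite{DN3}.

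The main goal of this article is to prove the analogue of Valdivia's theorem in full generality. Theorem \ref{main} states that if $\V$ satisfies $[\cM]$ and $\SSS^{[\omega]}_{[\V]}\neq\{0\}$, then a single explicit mapping identifies both $\ZZ^{[\omega]}_{[\V]}$ and $\SSS^{[\omega]}_{[\V]}$ with weighted spaces of sequences on $\Z^d\times\Z^d$. This settles the two conjectures just mentioned. It also gives the characterization of \cite{DN1,DN2} without the condition $[\cN]$ and, for non-quasianalytic $\omega$, with $[\cM]$ replaced by a weaker local condition. The non-triviality assumption cannot be dropped (Remark \ref{sharp}), and Theorem \ref{nontriv} shows that it is equivalent to an explicit growth condition. Closely related criteria are due to Hirschman \cite{Hirschman}, to Debrouwere and Vindas \cite{DV} for $\omega(t)=t$, and to Neyt \cite{Neyt}, who recently characterized the non-triviality of Gelfand-Shilov spaces defined by two sufficiently regular weight sequences. We need a version for arbitrary weight systems.

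Our method is to replace Gabor frames by interpolating wavelets. These go back to Deslauriers and Dubuc \cite{DD} and Donoho \cite{Donoho}, and the use of level-dependent masks of growing length to obtain smooth scaling functions is due to Dyn and Ron \cite{DR} and Cohen and Dyn \cite{CD}. Here the mask at level $j$ has roughly $\omega(2^j)$ terms. A lemma of Bang \cite{Bang} shows that the resulting spread in space is compatible with $\V$ whenever $\SSS^{[\omega]}_{[\V]}\neq\{0\}$. We run the construction twice, the output of the first run being used to damp the masks of the second.

Our second goal is to answer \cite[Problem 4.9]{DN1}: every non-trivial classical space $\SSS^r_s$ or $\Sigma^r_s$ is Gabor accessible (Theorem \ref{gabor}). The proof is independent of the rest of the article. We do not decide the corresponding question for general $\omega$ and $\V$.

Sections \ref{s-weights} and \ref{s-spaces} introduce the weights and the spaces, and Section \ref{s-main} contains the statements of the results. The wavelets are constructed in Section \ref{s-wavelets} and applied in Section \ref{s-proofs}. Dual windows are the subject of Section \ref{s-gabor}.

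\section{Weight functions and weight systems}\label{s-weights}

A \emph{weight function} \cite{BMT} is a continuous non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ such that
\begin{itemize}
\item[$(\alpha)$] $\omega(2t)=O(\omega(t))$ as $t\to\infty$;
\item[$(\gamma)$] $\log t=o(\omega(t))$ as $t\to\infty$;
\item[$(\delta)$] $\phi(x)=\omega(e^x)$ is convex on $[0,\infty)$.
\end{itemize}
We write $\omega(x)=\omega(|x|)$ for $x\in\R^d$. Replacing $\omega$ by $\max\{\omega-\omega(1),0\}$ changes none of the spaces below, so we assume that $\omega=0$ on $[0,1]$. Set
\[
\Theta(t)=\int_1^t\frac{\omega(s)}{s^2}\,ds,\qquad t\geq1 .
\]
The function $\omega$ is \emph{non-quasianalytic} if $\Theta$ is bounded.

Let $\phi^*(y)=\sup_{x\geq0}\{xy-\phi(x)\}$ and $M^h_p=\exp(\phi^*(hp)/h)$ for $h>0$, $p\in\N$. The sequence $M^h$ is non-decreasing and log-convex, and it increases with $h$. Moreover, $M_0^h=1$, $M^h_pM^h_q\leq M^h_{p+q}$ and $M^h_{2p}=(M^{2h}_p)^2$. Since $\phi^{**}=\phi$,
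\begin{equation}\label{assoc}
\frac{\omega(t)}{h}-\log t\leq\sup_{p\in\N}\log\frac{t^p}{M^h_p}\leq\frac{\omega(t)}{h},\qquad t\geq1 .
\end{equation}
By $(\alpha)$, for every $b\geq1$ there is $L\geq 1$ such that
\begin{equation}\label{absorb}
1+\omega(bt)\leq L(1+\omega(t)),\qquad b^pM^h_p\leq e^{1/h}M^{Lh}_p,
\end{equation}
for all $t\geq0$, $p\in\N$ and $h>0$. The second inequality follows from the first by substituting $x+\log b$ for $x$ in the supremum defining $\phi^*(Lhp)$.

A \emph{weight system} is a family $\V=\{v_\lambda\mid\lambda>0\}$ of continuous functions on $\R^d$ with $1\leq v_\lambda\leq v_\mu$ for $\mu\leq\lambda$. As in \cite{DN1}, square brackets stand for both the Beurling case $(\,\cdot\,)$ and the Roumieu case $\{\,\cdot\,\}$, and the Roumieu version of an assertion follows the Beurling version in parentheses. We consider the following conditions, in which the inequalities are required for all $x,y\in\R^d$ and some $C>0$:
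\begin{itemize}
\item[{$[\cwM]$}] $\forall\lambda\ \exists\mu$ $(\forall\mu\ \exists\lambda)$: $\sup_{|z|\leq1}v_\lambda(x+z)\leq Cv_\mu(x)$;
\item[{$[\cM]$}] $\forall\lambda\ \exists\mu,\nu$ $(\forall\mu,\nu\ \exists\lambda)$: $v_\lambda(x+y)\leq Cv_\mu(x)v_\nu(y)$;
\item[{$[\cN]$}] $\forall\lambda\ \exists\mu$ $(\forall\mu\ \exists\lambda)$: $v_\lambda/v_\mu\in L^1$;
\item[$(\cDN)$] $\exists\lambda\ \forall\mu\leq\lambda\ \forall\theta\in(0,1)\ \exists\nu\leq\mu$: $v_\mu(x)\leq Cv_\lambda(x)^\theta v_\nu(x)^{1-\theta}$;
\item[$(\cO)$] $\forall\lambda\ \exists\mu\geq\lambda\ \forall\nu\geq\mu\ \forall\theta\in(0,1)$: $v_\mu(x)\leq Cv_\lambda(x)^\theta v_\nu(x)^{1-\theta}$.
\end{itemize}
Condition $[\cM]$ implies $[\cwM]$. By iteration, the unit ball in $[\cwM]$ may be replaced by any bounded set. For a weight function $\eta$, the system $\V_\eta=\{e^{\eta/\lambda}\mid\lambda>0\}$ satisfies $[\cM]$, $[\cN]$ and $(\cDN)$, but not $(\cO)$ \cite[Lemma 3.5]{DN1}.

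Finally, we put $V_\lambda(r)=\log\max_{|x|_\infty\leq r}v_\lambda(x)$ and introduce a condition that links $\V$ to $\omega$:
\begin{itemize}
\item[$(\cT)$] $\forall\lambda,K>0\ \exists C>0\ \forall t\geq1$: $V_\lambda(K\Theta(t))\leq\omega(t)+C$;
\item[$\{\cT\}$] $\exists\lambda,K,B,C>0\ \forall t\geq1$: $V_\lambda(K\Theta(t))\leq B\omega(t)+C$.
\end{itemize}
It holds trivially if $\omega$ is non-quasianalytic. For $\V_\eta$ it means that $\eta(\Theta(t))=o(\omega(t))$ ($\eta(\Theta(t))=O(\omega(t))$).

\begin{remark}\label{shift}
The inequality in $[\cT]$ implies the same inequality with $K\Theta(t)/2+K'$ in place of $K\Theta(t)$, for any $K'>0$, with only $C$ changed. This is clear if $\Theta$ is bounded, and otherwise $K'\leq K\Theta(t)/2$ for large $t$.
\end{remark}

\section{Gelfand-Shilov spaces and weighted sequence spaces}\label{s-spaces}

For $h>0$ and a continuous function $u:\R^d\to(0,\infty)$, let $\ZZ^{\omega,h}_u$ and $\ell^{\omega,h}_u$ be the Banach spaces of all $f\in C^\infty(\R^d)$ and all $c\in\C^{\Z^d\times\Z^d}$, respectively, with finite norms
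\[
\|f\|=\sup_{\alpha\in\N^d}\sup_{x\in\R^d}\frac{|f^{(\alpha)}(x)|}{M^h_{|\alpha|}u(x)},\qquad
\|c\|=\sup_{k,n\in\Z^d}\frac{|c_{k,n}|e^{\omega(n)/h}}{u(k)} .
\]
The weighted $(PLB)$-spaces and the Gelfand-Shilov spaces are
\begin{align*}
\ZZ^{(\omega)}_{(\V)}&=\varprojlim_{h\to0^+}\varinjlim_{\lambda\to0^+}\ZZ^{\omega,h}_{v_\lambda},&
\ZZ^{\{\omega\}}_{\{\V\}}&=\varprojlim_{\lambda\to\infty}\varinjlim_{h\to\infty}\ZZ^{\omega,h}_{v_\lambda},\\
\SSS^{(\omega)}_{(\V)}&=\varprojlim_{h\to0^+}\ZZ^{\omega,h}_{1/v_h},&
\SSS^{\{\omega\}}_{\{\V\}}&=\varinjlim_{h\to\infty}\ZZ^{\omega,h}_{1/v_h}.
\end{align*}
The sequence spaces $z^{[\omega]}_{[\V]}$ and $s^{[\omega]}_{[\V]}$ are defined by the same formulas, with $\ell^{\omega,h}_u$ in place of $\ZZ^{\omega,h}_u$. We write $[\eta]$ for $[\V_\eta]$ in subscripts. The classical spaces $\Sigma^r_s$ ($\SSS^r_s$) correspond to $\omega(t)=t^{1/r}$ and $\eta(t)=t^{1/s}$. They are non-trivial if and only if $r+s>1$ ($r+s\geq1$) \cite[Chapter IV]{GS}.

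The next result is implicit in \cite{DN1}. We recall the argument to make clear that it uses neither $[\cM]$ nor $[\cN]$.

\begin{proposition}\label{seq}
Let $\V$ satisfy $[\cwM]$. Then $z^{[\omega]}_{[\V]}$ is ultrabornological if and only if it is barrelled, if and only if $\V$ satisfies $(\cDN)$ $((\cO))$.
\end{proposition}

\begin{proof}
For positive integers $N,n$ let $b_{N,n}(x,\xi)=v_{1/n}(x)e^{-N\omega(\xi)}$ ($b_{N,n}(x,\xi)=v_N(x)e^{-\omega(\xi)/n}$). Condition $(Q)$ on a set $X\subseteq\R^{2d}$ reads
\begin{gather*}
\forall N\ \exists M\geq N\ \exists n\ \forall K\geq M\ \forall m\geq n\ \forall\varepsilon>0\ \exists k\geq m\ \exists C>0:\\
b_{M,m}\leq\varepsilon b_{N,n}+Cb_{K,k}\quad\text{on }X,
\end{gather*}
and $(wQ)$ is obtained by writing $\exists\varepsilon$ for $\forall\varepsilon$. By \cite[Theorems 3.5 and 3.8(2)]{ABB}, the space $z^{[\omega]}_{[\V]}$ is ultrabornological if $(Q)$ holds on $\Z^{2d}$, and $(wQ)$ holds on $\Z^{2d}$ if it is barrelled. By \cite[Lemma 6.4]{DN1}, for any weight system both $(Q)$ and $(wQ)$ on $\R^{2d}$ are equivalent to $(\cDN)$ ($(\cO)$). Now $(Q)$ passes to subsets, and $(wQ)$ passes from $\Z^{2d}$ to $\R^{2d}$ by rounding to a nearest lattice point and using $(\alpha)$ and $[\cwM]$. Since ultrabornological spaces are barrelled, the result follows.
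\end{proof}

\section{Statement of the main results}\label{s-main}

\begin{theorem}\label{main}
Let $\omega$ be a weight function and let $\V$ be a weight system. Suppose that one of the following holds:
\begin{itemize}
\item[$(A)$] $\V$ satisfies $[\cM]$ and $\SSS^{[\omega]}_{[\V]}\neq\{0\}$.
\item[$(B)$] $\V$ satisfies $[\cwM]$ and $\omega$ is non-quasianalytic.
\end{itemize}
Then:
\begin{itemize}
\item[$(a)$] There are finitely supported measures $\sigma_{k,n}$ and functions $\psi_{k,n}\in\SSS^{[\omega]}_{[\V]}$, $k,n\in\Z^d$, such that $f\mapsto(\int f\,d\sigma_{k,n})_{k,n}$ defines topological isomorphisms
\[
\ZZ^{[\omega]}_{[\V]}\cong z^{[\omega]}_{[\V]},\qquad \SSS^{[\omega]}_{[\V]}\cong s^{[\omega]}_{[\V]} .
\]
The inverse is $c\mapsto\sum c_{k,n}\psi_{k,n}$, the series converging in $C^\infty(\R^d)$. If $\V$ also satisfies $[\cN]$, the $\psi_{k,n}$ form a Schauder basis of both spaces.
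\item[$(b)$] The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $\V$ satisfies $(\cDN)$ $((\cO))$.
\item[$(ii)$] $\ZZ^{[\omega]}_{[\V]}$ is ultrabornological.
\item[$(iii)$] $\ZZ^{[\omega]}_{[\V]}$ is barrelled.
\end{itemize}
\end{itemize}
\end{theorem}

Part $(b)$ under $(A)$ together with $[\cN]$ is \cite[Theorem 1.2]{DN2}. The system $v_\lambda(x)=(\log(e+|x|))^{1/\lambda}$ satisfies $(A)$ for every $\omega$, but not $[\cN]$. The system $v_\lambda(x)=e^{|x|^2+|x|/\lambda}$ satisfies $(\cwM)$, but not $(\cM)$. The next result makes $(A)$ explicit.

\begin{theorem}\label{nontriv}
Let $\V$ satisfy $[\cwM]$. Then $\SSS^{[\omega]}_{[\V]}\neq\{0\}$ if and only if $[\cT]$ holds.
\end{theorem}

We now turn to multiplier spaces. If $\SSS^{[\omega]}_{[\eta]}\neq\{0\}$, its multiplier space $\mathcal{O}_M(\SSS^{[\omega]}_{[\eta]})$, endowed with the topology induced by $L_b(\SSS^{[\omega]}_{[\eta]},\SSS^{[\omega]}_{[\eta]})$, equals $\ZZ^{[\omega]}_{[\eta]}$ as a locally convex space \cite[Theorem 5.3]{DN1}. For positive sequences $\alpha,\beta$ increasing to infinity, consider the $(PLB)$-spaces
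\begin{align*}
\Lambda_\infty(\alpha,\beta)&=\{c\in\C^{\N^2}\mid\forall n\ \exists N:\ \sup_{i,j}|c_{i,j}|e^{n\alpha_i-N\beta_j}<\infty\},\\
\Lambda_0(\alpha,\beta)&=\{c\in\C^{\N^2}\mid\forall n\ \exists N:\ \sup_{i,j}|c_{i,j}|e^{-\alpha_i/n+\beta_j/N}<\infty\}.
\end{align*}
As usual, $\Lambda_\infty(\alpha)$ and $\Lambda_0(\alpha)$ denote the power series spaces of infinite and finite type.

\begin{theorem}\label{mult}
Let $\omega$ and $\eta$ be weight functions with $\SSS^{[\omega]}_{[\eta]}\neq\{0\}$. Set $\alpha_j=1+\omega(j^{1/d})$ and $\beta_j=1+\eta(j^{1/d})$, and let $\gamma$ be the increasing rearrangement of $(\alpha_i+\beta_j)_{i,j}$. Then, in the respective cases,
\begin{align*}
\mathcal{O}_M(\SSS^{(\omega)}_{(\eta)})&\cong\Lambda_\infty(\alpha,\beta),&\SSS^{(\omega)}_{(\eta)}&\cong\Lambda_\infty(\gamma),\\
\mathcal{O}_M(\SSS^{\{\omega\}}_{\{\eta\}})&\cong\Lambda_0(\beta,\alpha),&\SSS^{\{\omega\}}_{\{\eta\}}&\cong\Lambda_0(\gamma)'.
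\end{align*}
This applies to every non-trivial space $\Sigma^r_s$ and $\SSS^r_s$, where one may take $\gamma_j=(1+j)^{1/(d(r+s))}$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main}$(a)$ and enumerate $\Z^d$ by increasing norm. The $j$-th point has norm comparable to $j^{1/d}$, so $(\alpha)$ gives the isomorphisms. For the last assertion, note that $\#\{(k,n)\mid|k|^{1/s}+|n|^{1/r}\leq t\}\asymp t^{d(r+s)}$.
\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{main} fails without the non-triviality assumption. Let $\omega(t)=t^{1/r}$ and $\eta(t)=t^{1/s}$ with $r+s<1$. The space $\ZZ^{\{\omega\}}_{\{\eta\}}$ is described by the bounds $|f^{(\alpha)}(x)|\leq Ch^{|\alpha|}|\alpha|!^re^{|x|^{1/s}/\lambda}$, and such functions are entire. Conversely, if $f$ is entire and $|f^{(\alpha)}(0)|\leq h^{|\alpha|}|\alpha|!^r$ for all $\alpha$, Taylor's formula gives
\[
|f^{(\alpha)}(x)|\leq C(2h)^{|\alpha|}|\alpha|!^re^{C|x|^{1/(1-r)}}
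\]
with $C$ independent of $f$. As $1/(1-r)<1/s$, the $(LB)$-space $\varinjlim_h\ZZ^{\omega,h}_{v_\lambda}$ does not depend on $\lambda$. Hence $\ZZ^{\{\omega\}}_{\{\eta\}}$ is an $(LB)$-space and thus ultrabornological, although $\V_\eta$ does not satisfy $(\cO)$.
\end{remark}

Let $T_xf(t)=f(t-x)$ and $E_\xi f(t)=e^{2\pi i\xi\cdot t}f(t)$. Two Schwartz functions $\psi,\gamma$ form a \emph{pair of dual windows} on $a\Z^d\times b\Z^d$ if
\[
f=\sum_{(k,n)\in a\Z^d\times b\Z^d}(f,E_nT_k\psi)_{L^2}\,E_nT_k\gamma,\qquad f\in L^2(\R^d).
\]
Such pairs were known to exist in $\Sigma^r_s$ ($\SSS^r_s$) if $\max(r,s)>1$ or $\min(r,s)>1/2$ ($\min(r,s)\geq1/2$); see \cite[Proposition 4.8]{DN1}, which relies on \cite{Janssen}.

\begin{theorem}\label{gabor}
Every non-trivial space $\Sigma^r_s$ or $\SSS^r_s$ contains a pair of dual windows on $\frac13\Z^d\times\Z^d$.
\end{theorem}

\section{Interpolating wavelets}\label{s-wavelets}

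Fix $L_0\geq1$ with $1+\omega(2t)\leq L_0(1+\omega(t))$ for $t\geq0$, and put $D=2L_0+1$. A \emph{scale} is a non-decreasing sequence $(N_j)_{j\in\N}$ of positive integers such that $N_{j+1}\leq DN_j$ and $\omega(2^j)=o(N_j)$ ($\omega(2^j)=O(N_j)$). By $(\gamma)$, $j=o(N_j)$. Given a scale, we set
\[
a_j=8N_j2^{-j},\qquad R_m=\sum_{j=0}^ma_j,\qquad W(x)=\inf\{N_m\mid|x|_\infty\leq2R_m\}.
\]
Here $\inf\emptyset=\infty$, and a bound by a multiple of $e^{-cW}$ means that the function vanishes where $W=\infty$. Since $R_m\leq16N_m$,
\begin{equation}\label{Wlower}
W(x)\geq|x|_\infty/32 .
\end{equation}

A scale is fixed throughout this section. The letters $c$ and $L$ denote positive constants that may change from line to line but \emph{depend only on $\omega$ and $d$, and not on the scale}. Constants $C$ may depend on the scale, on $h$ and on the weights, but not on $j,m,p,\alpha$, the variables, or the function being estimated. An assertion holds \emph{for admissible $h$} if it holds for all $h>0$ (for all $h$ above a threshold, which may depend on the scale). For instance, for fixed $c$ and $L$ we have $L\omega(2^m)/h\leq cN_m+C$ for admissible $h$.

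We write $G_j=2^{-j}\Z^d$, $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$ and $\sinc x=\sin(\pi x)/(\pi x)$. The functions $\kappa_m$, $\varphi$ and $\Phi_j$ below are first defined on $\R$. On $\R^d$ the same symbols denote their $d$-fold tensor powers.

Let $\chi_m$ be the function on $\R$ whose Fourier transform is the probability density proportional to $\sinc^{2N_m}(8\cdot2^{-m}\zeta)$. It is continuous and supported in $[-a_m,a_m]$. Substituting $t=8\pi2^{-m}\zeta$, we find
\begin{equation}\label{chi}
\int_{|\zeta|\geq2^m/12}\widehat\chi_m(\zeta)\,d\zeta\leq\frac{\int_{|t|\geq2}t^{-2N_m}dt}{2(\sin1)^{2N_m}}\leq2(2\sin1)^{-2N_m}\leq2e^{-N_m}.
\end{equation}
Let $\mu$ be an even probability measure on $\R$ such that
\begin{equation}\label{tail}
\mu(\{|\zeta|\geq2^m/12\})\leq Ce^{-cN_m},\qquad m\in\N,
\end{equation}
and let $\rho$ be its Fourier transform. We define
\[
\kappa_m(x)=\rho(x)\chi_m(x)\sinc(2^mx),\qquad x\in\R .
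\]

\begin{lemma}\label{quasi}
Let $g$ be the inverse Fourier transform of $\widehat g\in L^1(\R^d)$. Then, for all $x\in\R^d$ and $m\in\N$,
\[
\Big|g(x)-\sum_{z\in G_m}g(z)\kappa_m(x-z)\Big|\leq Ce^{-cN_m}\|\widehat g\|_{L^1}+2\int_{|\xi|_\infty>2^m/3}|\widehat g(\xi)|\,d\xi .
\]
\end{lemma}

\begin{proof}
First let $d=1$. The probability measure $\mu_m=\mu*\widehat\chi_m$ is absolutely continuous. By \eqref{chi} and \eqref{tail},
\[
\varepsilon_m:=\mu_m(\{|\zeta|\geq2^m/6\})\leq Ce^{-cN_m}.
\]
We have $\widehat\kappa_m=2^{-m}p_m$, where $p_m(\xi)=\mu_m([\xi-2^{m-1},\xi+2^{m-1}])$. Thus
\begin{equation}\label{pm}
p_m\geq0,\qquad\sum_{n\in2^m\Z}p_m(\xi+n)=1,\qquad p_m(\xi)\geq1-\varepsilon_m\ \text{ for }|\xi|\leq2^m/3 .
\end{equation}
For general $d$, the tensor power of $p_m$ has the same properties, with $d\varepsilon_m$ in place of $\varepsilon_m$. Poisson's formula gives
\[
\sum_{z\in G_m}e^{2\pi i\xi\cdot z}\kappa_m(x-z)=e^{2\pi i\xi\cdot x}\sum_{n\in2^m\Z^d}p_m(\xi+n)e^{2\pi in\cdot x}.
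\]
The right-hand side differs from $e^{2\pi i\xi\cdot x}$ by at most $2(1-p_m(\xi))$. It remains to integrate against $\widehat g(\xi)$.
\end{proof}

\begin{lemma}\label{scaling}
Let $d=1$. There are even real functions $\Phi_j\in C^\infty(\R)$, $j\in\N$, with the following properties.
\begin{itemize}
\item[$(i)$] $\widehat\Phi_j\geq0$, and $\int_{|\xi|\geq2^{m+1}/3}\widehat\Phi_j\leq Ce^{-cN_m}$ for $m\geq j$.
\item[$(ii)$] $\|\Phi_j^{(p)}\|_{L^\infty}\leq CM^h_pe^{L\omega(2^j)/h}$ for admissible $h$.
\item[$(iii)$] $\Phi_j(y)=\delta_{y,0}$ for $y\in G_j$, and $\Phi_j=\kappa_j$ on $G_{j+1}$. For $m>j$,
\[
\Phi_j=\sum_{z\in G_m}\Phi_j(z)\Phi_m(\,\cdot\,-z),
\]
and $\Phi_j(z)=0$ for $z\in G_m$ with $|z|>R_{m-1}$.
\item[$(iv)$] For all $x\in\R$,
\[
|\Phi_j(x)|\leq Ce^{-cW(2x)}+1_{[-R_{j+1},R_{j+1}]}(x)\sum_{z\in G_{j+1},\,|z|\leq a_j}|\rho(z)\rho(x-z)| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
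We keep the notation of the previous proof. By Poisson's formula,
\[
\tau_m(\xi):=\frac12\sum_{y\in G_{m+1}}\kappa_m(y)e^{-2\pi iy\xi}=\sum_{n\in2^{m+1}\Z}p_m(\xi+n).
\]
This function is even and $2^{m+1}$-periodic. By \eqref{pm}, $0\leq\tau_m\leq1$ and $\tau_m(\xi)+\tau_m(\xi+2^m)=1$, and $\tau_m\leq\varepsilon_m$ on
\[
I_m=\{\xi\mid2^{m+1}/3\leq|\xi|\leq2^{m+2}/3\}.
\]
Define $\Phi_j$ by $\widehat\Phi_j=2^{-j}\prod_{m\geq j}\tau_m$. Then
\begin{equation}\label{major}
0\leq\widehat\Phi_j\leq2^{-j}\Big(1_{[-2^j,2^j]}+\sum_{m\geq j}\varepsilon_m1_{I_m}\Big).
\end{equation}
Since $(N_m)$ is non-decreasing and $m=o(N_m)$, this gives $\|\widehat\Phi_j\|_{L^1}\leq C$ and $(i)$. By \eqref{assoc}, $|2\pi\xi|^p\leq M^h_pe^{\omega(2\pi\xi)/h}$. Integrating this against \eqref{major} and using \eqref{absorb}, we obtain $(ii)$.

$(iii)$ For $y\in G_j$ and $m\geq j$ consider
\[
J_m=2^{-j}\int_{|\xi|\leq2^{m-1}}e^{2\pi iy\xi}\prod_{j\leq l<m}\tau_l(\xi)\,d\xi .
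\]
The integrand is $2^m$-periodic, so $\tau_m(\xi)+\tau_m(\xi+2^m)=1$ yields $J_{m+1}=J_m$. Hence $J_m=J_j=\delta_{y,0}$. If $\xi\in I_l$ and $|\xi|\leq2^{m-1}$, then $l<m$. Therefore the right-hand side of \eqref{major} dominates all these integrands, and $J_m\to\Phi_j(y)$. Next, $\widehat\Phi_j=2\tau_j\widehat\Phi_{j+1}$ means that
\[
\Phi_j=\sum_{y\in G_{j+1}}\kappa_j(y)\Phi_{j+1}(\,\cdot\,-y).
\]
By iteration, $\Phi_j$ is a linear combination of the functions $\Phi_m(\,\cdot\,-z)$ with $z\in G_m$ and $|z|\leq a_j+\dots+a_{m-1}$. Evaluating on $G_m$ identifies the coefficients and proves $(iii)$.

$(iv)$ For $m\geq j+1$, Lemma \ref{quasi} and $(i)$ give
\begin{equation}\label{local}
\Big|\Phi_j(x)-\sum_{z\in G_m}\Phi_j(z)\kappa_m(x-z)\Big|\leq Ce^{-cN_m},
\end{equation}
where we used $N_m\leq DN_{m-1}$. By $(iii)$, the sum vanishes if $|x|>R_m$. Hence $\Phi_j(x)=0$ if $|x|>R_m$ for all $m$. If $R_m<|x|\leq R_{m+1}$ for some $m\geq j+1$, then $W(2x)\leq DN_m$, and $(iv)$ follows from \eqref{local}. If $|x|\leq R_{j+1}$, then $W(2x)\leq N_{j+1}$. In this case we use \eqref{local} with $m=j+1$, together with $\Phi_j=\kappa_j$ on $G_{j+1}$ and $|\kappa_m|\leq|\rho|$.
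\end{proof}

We apply this construction twice. First we take $\mu=\delta_0$, so that $\rho=1$. We denote the resulting kernels by $\kappa^0_m$ and the resulting function $\Phi_0$ by $\varphi$. Lemma \ref{scaling} shows that $\varphi(0)=1$, that $\widehat\varphi$ is an even probability density satisfying \eqref{tail}, and that
\begin{equation}\label{window}
|\varphi(x)|\leq Ce^{-cW(2x)},\qquad x\in\R .
\end{equation}
Next we take $\mu=\widehat\varphi(\zeta)d\zeta$, so that $\rho=\varphi$. From now on, $\kappa_m=\varphi\kappa_m^0$ and $\Phi_j$ refer to this second choice.

\begin{lemma}\label{joint}
There are $\varepsilon_*,L>0$, depending only on $\omega$ and $d$, such that for admissible $h$ and all $x\in\R^d$, $\alpha\in\N^d$ and $j\in\N$,
\[
|\varphi^{(\alpha)}(x)|\leq CM^h_{|\alpha|}e^{-2\varepsilon_* W(x)},\qquad
|\Phi_j^{(\alpha)}(x)|\leq CM^{Lh}_{|\alpha|}e^{\omega(2^j)/h}e^{-2\varepsilon_* W(x)}.
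\]
\end{lemma}

\begin{proof}
Let $d=1$. The sum in Lemma \ref{scaling}$(iv)$ has at most $32N_j+1$ terms. Since $|\varphi|\leq1$ and $\max\{|z|,|x-z|\}\geq|x|/2$, each of them is at most $Ce^{-cW(x)}$ by \eqref{window}. Moreover, $N_j\leq N_0D^j\leq Ce^{\omega(2^j)/h}$ by $(\gamma)$. Hence
\[
|\Phi_j(x)|\leq Ce^{\omega(2^j)/h}e^{-cW(x)}.
\]
Gorny's inequality \cite{Gorny} provides an absolute constant $b\geq 1$ such that
\[
\|g^{(p)}\|_{L^\infty(I)}\leq b^p\|g\|_{L^\infty(I)}^{1/2}\|g^{(2p)}\|_{L^\infty(I)}^{1/2},\qquad p\in\N,
\]
for every half-line $I$ and every real $g\in C^\infty(I)$ with bounded derivatives. We apply it to the even function $\Phi_j$ on $[|x|,\infty)$, where $W\geq W(x)$. By Lemma \ref{scaling}$(ii)$, the identity $M^h_{2p}=(M^{2h}_p)^2$ and \eqref{absorb},
\[
|\Phi_j^{(p)}(x)|\leq CM^{Lh}_pe^{L\omega(2^j)/h}e^{-cW(x)}.
\]
The same argument gives $|\varphi^{(p)}(x)|\leq CM_p^{Lh}e^{-cW(x)}$. We now take tensor powers, using $M^h_pM^h_q\leq M^h_{p+q}$ and $\sum_lW(x_l)\geq W(x)$. Replacing $h$ by a suitable constant multiple completes the proof.
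\end{proof}

Let $G=\bigcup_jG_j$ be the set of dyadic points of $\R^d$, and let $j(y)=\min\{j\mid y\in G_j\}$ for $y\in G$. We set $\psi_y=\Phi_{j(y)}(\,\cdot\,-y)$. For $f\in C(\R^d)$ we define $(Uf)_y=f(y)$ if $j(y)=0$, and
\[
(Uf)_y=f(y)-\sum_{z\in G_{j-1}}\kappa_{j-1}(y-z)f(z)\qquad\text{if }j(y)=j\geq1 .
\]
The sum is finite. Let $\ell^h_u(G)$ be the Banach space of all families $\mathbf{c}=(c_y)_{y\in G}$ with
\[
\|\mathbf{c}\|=\sup_{y\in G}|c_y|e^{\omega(2^{j(y)})/h}/u(y)<\infty .
\]

\begin{proposition}\label{transform}
The mapping $U$ is injective on $C(\R^d)$. Let $u,u':\R^d\to(0,\infty)$ be continuous functions such that
\begin{equation}\label{tempered}
u(x+y)\leq Cu'(x)e^{\varepsilon_* W(y)},\qquad x,y\in\R^d .
\end{equation}
Then, for admissible $h$, the mappings
\[
U:\ZZ^{\omega,h}_u\to\ell^{Lh}_{u'}(G),\qquad S:\ell^h_u(G)\to\ZZ^{\omega,Lh}_{u'},\quad S\mathbf{c}=\sum_{y\in G}c_y\psi_y,
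\]
are well-defined and continuous. The series converges absolutely in $C^\infty(\R^d)$, and $US\mathbf{c}=\mathbf{c}$.
\end{proposition}

\begin{proof}
If $Uf=0$, induction on $j$ shows that $f$ vanishes on every $G_j$, so $f=0$.

Let $f\in\ZZ^{\omega,h}_u$ with $\|f\|\leq1$, and let $y\in G$ and $j=j(y)$. If $j=0$, then $|(Uf)_y|\leq u(y)\leq Cu'(y)$. Let $j\geq1$ and put $g(z)=f(z)\varphi(y-z)$. Since $\varphi(0)=1$ and $\kappa_{j-1}=\varphi\kappa^0_{j-1}$,
\[
(Uf)_y=g(y)-\sum_{z\in G_{j-1}}g(z)\kappa^0_{j-1}(y-z).
\]
Leibniz's rule, Lemma \ref{joint}, \eqref{tempered} and \eqref{Wlower} give
\[
|g^{(\alpha)}(z)|\leq Cu'(y)2^{|\alpha|}M^h_{|\alpha|}e^{-\varepsilon_*|z-y|_\infty/32}.
\]
Hence $(\pi|\xi|_\infty)^p|\widehat g(\xi)|\leq Cu'(y)M^h_p$ for all $p\in\N$. By \eqref{assoc},
\[
|\widehat g(\xi)|\leq Cu'(y)(1+|\xi|)e^{-\omega(|\xi|_\infty)/h}.
\]
Lemma \ref{quasi} for the kernels $\kappa^0_m$, together with $(\gamma)$ and \eqref{absorb}, now yields
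\[
|(Uf)_y|\leq Cu'(y)\big(e^{-cN_{j-1}}+e^{-\omega(2^j/6)/(2h)}\big)\leq Cu'(y)e^{-\omega(2^j)/(Lh)}.
\]

Next, let $\mathbf{c}\in\ell^h_u(G)$ with $\|\mathbf{c}\|\leq1$. By Lemma \ref{joint} with $2h$ in place of $h$, \eqref{tempered} and \eqref{Wlower},
\[
\sum_{y\in G}|c_y\psi_y^{(\alpha)}(x)|\leq Cu'(x)M^{2Lh}_{|\alpha|}\sum_{j=0}^\infty e^{-\omega(2^j)/(2h)}\sum_{y\in G_j}e^{-\varepsilon_*|x-y|_\infty/32}.
\]
The inner sum is at most $C2^{jd}$, so the double series is bounded uniformly in $x$ by $(\gamma)$. The same termwise bounds give absolute convergence in $C^\infty(\R^d)$.

Since $(Uf)_y$ involves only finitely many values of $f$, it remains to show that $(U\psi_{y'})_y=\delta_{y,y'}$. Let $j=j(y)$. We use Lemma \ref{scaling}$(iii)$, whose identities pass to tensor powers. If $j(y')\geq j$, the restriction of $\psi_{y'}$ to $G_j$ is $z\mapsto\delta_{z,y'}$, and $y'\notin G_{j-1}$ when $j\geq1$. So $(U\psi_{y'})_y=\delta_{y,y'}$. If $j(y')<j$, then
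\[
\psi_{y'}(y)=\sum_{z\in G_{j-1}}\psi_{y'}(z)\Phi_{j-1}(y-z)=\sum_{z\in G_{j-1}}\psi_{y'}(z)\kappa_{j-1}(y-z),
\]
that is, $(U\psi_{y'})_y=0$.
\end{proof}

\section{Proof of the main results}\label{s-proofs}

To apply Proposition \ref{transform} we need a scale adapted to $\V$. We first derive $[\cT]$ from non-triviality. The first step of the proof is Bang's argument \cite{Bang}.

\begin{lemma}\label{bang}
If $\V$ satisfies $[\cwM]$ and $\SSS^{[\omega]}_{[\V]}\neq\{0\}$, then $[\cT]$ holds.
\end{lemma}

\begin{proof}
We may assume that $\Theta$ is unbounded. By $[\cwM]$ the space $\SSS^{[\omega]}_{[\V]}$ is translation-invariant, so it contains $\psi$ with $\psi(0)\neq0$. For $\theta\in\R^d$ with $|\theta|_\infty=1$ let $f(s)=\psi(s\theta)$. By \eqref{absorb}, for all (for some) $b,h,\lambda>0$ there is $C_0>0$, independent of $\theta$, such that
\[
|f^{(p)}(s)|\leq M_p/v_\lambda(s\theta),\qquad\text{where }M_p=C_0b^pM^h_p .
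\]
Put $m_p=M^h_p/M^h_{p-1}$ and $F(s)=\sup_{p\in\N}|f^{(p)}(s)|/(e^pM_p)$. Then $F(s)\leq1/v_\lambda(s\theta)$.

We claim that, for $q\geq1$,
\begin{equation}\label{step}
F(s)\leq e^{-q}\ \text{ and }\ |s'-s|\leq\frac1{ebm_q}\quad\Longrightarrow\quad F(s')\leq e^{1-q}.
\end{equation}
Indeed, the terms with $p\geq q$ in $F(s')$ are at most $e^{-q}$. For $p<q$, Taylor's formula with remainder of order $q-p$ and log-convexity give
\[
|f^{(p)}(s')|\leq\sum_{l=0}^{q-p}e^{-q}e^{p+l}M_{p+l}\frac{|s'-s|^l}{l!}\leq e^{-q}e^pM_p\exp(ebm_q|s'-s|).
\]
This proves \eqref{step}.

Fix $q_0\in\N$ with $e^{-q_0}<|\psi(0)|/C_0$, so that $F(0)>e^{-q_0}$. Let $q>q_0$ and $|s|\leq(eb)^{-1}\sum_{q_0<p\leq q}1/m_p$. Then $F(s)>e^{-q}$, since otherwise $q-q_0$ applications of \eqref{step} would give $F(0)\leq e^{-q_0}$. Consequently,
\begin{equation}\label{bangineq}
V_\lambda\Big(\frac1{eb}\sum_{q_0<p\leq q}\frac1{m_p}\Big)\leq q .
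\end{equation}
For large $t$ we choose $q=\#\{p\geq1\mid m_p\leq t\}$. The supremum in \eqref{assoc} equals $\sum_{p\geq1}\log^+(t/m_p)$. Hence $q\leq\omega(et)/h$ and
\[
\frac{\Theta(t)}h-1\leq\sum_{p=1}^q\int_{m_p}^\infty\frac{\log(s/m_p)}{s^2}\,ds=\sum_{p=1}^q\frac1{m_p}.
\]
As $\Theta$ is unbounded, \eqref{bangineq} implies that $V_\lambda(\Theta(t)/(2ebh))\leq\omega(et)/h$ for large $t$. This gives $\{\cT\}$. In the Beurling case we fix $h$ with $\omega(et)/h\leq\omega(t)+1$ and let $b$ and $\lambda$ be arbitrary, which gives $(\cT)$.
\end{proof}

\begin{lemma}\label{scale}
Suppose that $[\cT]$ holds and let $\varepsilon>0$. There is a scale such that $v_\nu\leq Ce^{\varepsilon W}$ for every $\nu>0$ (for some $\nu>0$), with $C$ depending on $\nu$. If $\omega$ is non-quasianalytic, there is a scale such that $W=\infty$ outside a bounded set.
\end{lemma}

\begin{proof}
For the first assertion it suffices to achieve $V_\nu(2R_m)\leq\varepsilon N_m+C$ for all $m$. We use the inequality $\sum_{j=0}^m\omega(2^j)2^{-j}\leq2\Theta(2^{m+1})$.

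\emph{Roumieu case.} Let $\nu=\lambda$, $K$ and $B$ be as in $\{\cT\}$. Choose $A\geq\max\{1,BL_0/\varepsilon\}$, and then $k\in\N$ with $32A2^{-k}\leq K/2$. Set
\[
N_j=\lceil A(1+\omega(2^{j-k}))\rceil .
\]
This is a scale, since $N_{j+1}\leq(L_0+1)N_j$ and $\omega(2^j)\leq L_0^kN_j$. For $m\geq k$ we have $2R_m\leq64A+32A2^{-k}\Theta(2^{m-k+1})$. By Remark \ref{shift},
\[
V_\nu(2R_m)\leq B\omega(2^{m-k+1})+C\leq\varepsilon N_m+C .
\]

\emph{Beurling case.} Let $A_0=1$, $A_{j+1}-A_j\in\{0,1\}$ and $A_j\to\infty$. Then
\[
N_j=\lceil A_j(1+\omega(2^j))\rceil
\]
is a scale, and $2R_m\leq64A_m+32A_m\Theta(2^{m+1})$. By $(\cT)$ and Remark \ref{shift}, for every integer $q\geq1$ there is $m(q)$ such that
\[
V_{1/q}\big(64q+32q\Theta(2^{m+1})\big)\leq2\omega(2^{m+1}),\qquad m\geq m(q).
\]
We let $A_m$ increase so slowly that $m\geq m(A_m)$ for large $m$. For each $\nu$ and all large $m$ we then have $V_\nu(2R_m)\leq2\omega(2^{m+1})=o(N_m)$.

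If $\omega$ is non-quasianalytic, then $\sum_j(1+\omega(2^j))2^{-j}<\infty$. In both cases we use the second formula for $N_j$, with $A_j$ increasing so slowly that $\sum_jN_j2^{-j}<\infty$. Then $(R_m)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nontriv}]
Necessity is Lemma \ref{bang}. Suppose that $[\cT]$ holds, and apply Lemma \ref{scale} with $\varepsilon=\varepsilon_*$. This is possible because $\varepsilon_*$ does not depend on the scale. By Lemma \ref{joint}, the corresponding function $\varphi$ belongs to $\SSS^{[\omega]}_{[\V]}$, and $\varphi(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There is a scale such that
\begin{equation}\label{adapted}
\forall\lambda\ \exists\mu\ \ (\forall\mu\ \exists\lambda)\ \ \exists C>0\ \forall x,y\in\R^d:\quad v_\lambda(x+y)\leq Cv_\mu(x)e^{\varepsilon_* W(y)} .
\end{equation}
Under $(A)$ this follows from $[\cM]$, Lemma \ref{bang}, and Lemma \ref{scale} with $\varepsilon=\varepsilon_*$. Under $(B)$ it follows from $[\cwM]$ and the second part of Lemma \ref{scale}. As $W$ is even, \eqref{adapted} shows that \eqref{tempered} holds for $(u,u')=(v_\lambda,v_\mu)$ and also for $(u,u')=(1/v_\mu,1/v_\lambda)$.

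Define $z^{[\omega]}_{[\V]}(G)$ and $s^{[\omega]}_{[\V]}(G)$ as in Section \ref{s-spaces}, using the steps $\ell^h_u(G)$. By Proposition \ref{transform}, the mapping $U:\ZZ^{\omega,h}_{v_\lambda}\to\ell^{Lh}_{v_\mu}(G)$ is continuous for all $h,\lambda$ and a suitable $\mu$ (for all $\mu$, a suitable $\lambda$ and all large $h$). Hence $U:\ZZ^{[\omega]}_{[\V]}\to z^{[\omega]}_{[\V]}(G)$ is continuous. In the same way, $S$ is continuous in the opposite direction. Since $US=\operatorname{id}$ and $U$ is injective, the two mappings are inverse to each other. Using the pair $(1/v_\mu,1/v_\lambda)$, we find likewise that $U:\SSS^{[\omega]}_{[\V]}\to s^{[\omega]}_{[\V]}(G)$ is a topological isomorphism with inverse $S$. In particular, $\psi_y\in\SSS^{[\omega]}_{[\V]}$.

It remains to relabel $G$. Write $y=k+y_0$ with $k\in\Z^d$ and $y_0\in G\cap[0,1)^d$. The sets $G_j\cap[0,1)^d$ and $\Z^d\cap[-2^{j-1},2^{j-1})^d$ increase with $j$ and have $2^{jd}$ elements each. So there is a bijection $y_0\mapsto n$ from $G\cap[0,1)^d$ onto $\Z^d$ that matches them for every $j$. If $j(y)\geq1$, then $2^{j(y)-2}\leq|n|_\infty\leq2^{j(y)-1}$. Thus $1+\omega(n)$ and $1+\omega(2^{j(y)})$ are comparable. By $[\cwM]$, the bijection $y\mapsto(k,n)$ therefore identifies $z^{[\omega]}_{[\V]}(G)$ with $z^{[\omega]}_{[\V]}$ and $s^{[\omega]}_{[\V]}(G)$ with $s^{[\omega]}_{[\V]}$.

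If $[\cN]$ holds, then for every $\lambda$ there is $\mu$ (for every $\mu$ there is $\lambda$) such that $v_\lambda/v_\mu$ vanishes at infinity \cite[(3.2)]{DN1}. The unit vectors then form a Schauder basis of both sequence spaces. This proves $(a)$, and $(b)$ follows from $(a)$ and Proposition \ref{seq}.
\end{proof}

\section{Dual windows in the classical Gelfand-Shilov spaces}\label{s-gabor}

Under the Zak transform, duality of windows becomes a B\'ezout equation; compare \cite{BJ}. We solve this equation for a random window by means of the following theorem of H\"ormander.

\begin{theorem}[{\cite[Theorem 1]{Hormander}}]\label{corona}
Let $p\geq0$ be plurisubharmonic on $\C^n$. Suppose that $\log(1+|w|)\leq C(1+p(w))$ and that $p(w')\leq C(1+p(w))$ whenever $|w-w'|\leq1$. Let $F_1,\dots,F_m$ be entire functions with $C^{-1}e^{-Cp}\leq\sum|F_j|\leq Ce^{Cp}$. Then there are entire functions $H_j$ and $C'>0$ such that $\sum H_jF_j=1$ and $|H_j|\leq C'e^{C'p}$.
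\end{theorem}

\begin{proof}[Proof of Theorem \ref{gabor}]
Tensor products of dual pairs are dual pairs, so we may take $d=1$. With $r'=r/(r+s)$ and $s'=s/(r+s)$, the space $\SSS^{r'}_{s'}$ is contained in $\SSS^r_s$ if $r+s\geq1$, and in $\Sigma^r_s$ if $r+s>1$. It thus suffices to consider $\SSS^r_s$ with $r+s=1$.

Put $a=1/s$ and $b=1/r$, which are conjugate exponents. By \cite[Chapter IV]{GS}, $\SSS^r_s$ consists of the entire functions satisfying
\begin{equation}\label{entire}
|f(x+iy)|\leq Ce^{-\delta|x|^a+B|y|^a}
\end{equation}
for some $C,\delta,B>0$. The Zak transform
\[
Zf(z,\zeta)=\sum_{k\in\Z}f(z+k)e^{-2\pi ik\zeta}
\]
of such a function is entire and $1$-periodic in $\zeta$, and $Zf(z+1,\zeta)=e^{2\pi i\zeta}Zf(z,\zeta)$. Set $P(z,\zeta)=|\im z|^a+|\im\zeta|^b$. By Young's inequality, $|Zf|\leq C'e^{B'P}$ for $|\re z|\leq4$, where $B'$ depends only on $\delta$ and $B$. We write
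\[
\mathcal{T}_{z,\zeta}f=(Zf(z+j/3,\zeta))_{j=0,1,2}\in\C^3 .
\]

\emph{Step 1: There are $\psi\in\SSS^r_s$ and $C>0$ such that}
\begin{equation}\label{lower}
|\mathcal{T}_{z,\zeta}\psi|\geq C^{-1}e^{-CP(z,\zeta)},\qquad\re z\in[0,1],\ \zeta\in\C .
\end{equation}
Multiply an element of $\SSS^r_s$ taking the value $1$ at the origin by $\sinc(3\,\cdot\,)$. This gives $f_0\in\SSS^r_s$ with $f_0(l/3)=\delta_{l,0}$ for $l\in\Z$. Let $\mathcal{H}(\delta,B)$ be the Hilbert space of entire functions with
\[
\iint|f(x+iy)|^2e^{2\delta|x|^a-2B|y|^a}\,dx\,dy<\infty .
\]
We can choose $\mathcal{H}=\mathcal{H}(\delta,B)$ and $B_0>0$ such that $\|f_0(\,\cdot\,-w)\|_{\mathcal{H}}\leq Ce^{B_0|\im w|^a}$ for $|\re w|\leq2$. The operator $\mathcal{T}_{z,\zeta}$ maps the functions $f_0(\,\cdot\,-z-j/3)$, $j=0,1,2$, to the unit vectors of $\C^3$. So, for $\re z\in[0,1]$, the operator $\mathcal{T}_{z,\zeta}:\mathcal{H}\to\C^3$ has a right inverse of norm at most $Ce^{B_0P(z,\zeta)}$.

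By the mean value inequality, the unit ball of any space $\mathcal{H}(\delta,B)$ satisfies a uniform bound of the form \eqref{entire}. Hence, if $(e_n)$ is an orthonormal basis of $\mathcal{H}$, the function $(\sum_n|e_n|^2)^{1/2}$ satisfies such a bound. It follows that $\sum_n\|e_n\|^2_{\mathcal{H}'}<\infty$ for a suitable larger space $\mathcal{H}'=\mathcal{H}(\delta_1,B_1)$. Let $X_n$ be independent standard complex Gaussian variables. Then $\psi=\sum_nX_ne_n$ converges almost surely in $\mathcal{H}'\subset\SSS^r_s$. The Gaussian vector $\mathcal{T}_{z,\zeta}\psi$ has covariance $\mathcal{T}_{z,\zeta}\mathcal{T}_{z,\zeta}^*\geq C^{-1}e^{-2B_0P(z,\zeta)}I$. Its density on $\C^3$ is thus at most $Ce^{6B_0P(z,\zeta)}$, and
\begin{equation}\label{small}
\mathbb{P}(|\mathcal{T}_{z,\zeta}\psi|\leq t)\leq Ct^6e^{6B_0P(z,\zeta)},\qquad t>0,\ \re z\in[0,1].
\end{equation}

Consider the convex sets $K_n=\{(z,\zeta)\mid\re z,\re\zeta\in[0,1],\ P(z,\zeta)\leq n\}$. By Cauchy's estimates there is a non-random $B_2>0$ such that, almost surely, $(z,\zeta)\mapsto\mathcal{T}_{z,\zeta}\psi$ is $e^{B_2n}$-Lipschitz on $K_n$ for all large $n$. Let $t_n=e^{-B_3n}$, where $B_3>2B_2+3B_0$. Choose a $(t_ne^{-B_2n}/2)$-dense subset of $K_n$ with $O(n^2t_n^{-4}e^{4B_2n})$ points. By \eqref{small}, the probability that $|\mathcal{T}_{z,\zeta}\psi|\leq t_n$ at one of these points is $O(n^2t_n^2e^{(4B_2+6B_0)n})$, which is summable. By the Borel-Cantelli lemma, almost surely $|\mathcal{T}_{z,\zeta}\psi|\geq t_n/2$ on $K_n$ for all large $n$. Since the $K_n$ increase and $\mathcal{T}_{z,\zeta}$ is periodic in $\zeta$, this implies \eqref{lower}.

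\emph{Step 2: The dual window.} Fix $\psi$ as in Step 1. For $j,l\in\{0,1,2\}$ set
\[
F_{j,l}(z,\zeta)=Z\psi(z+j/3,\zeta)\,Z\psi(z+l/3,-\zeta).
\]
These functions are $\Z^2$-periodic. By \eqref{lower}, $C^{-1}e^{-CP}\leq\sum|F_{j,l}|\leq Ce^{CP}$ on $\C^2$. Theorem \ref{corona} with $p=P+\log(1+|z|^2+|\zeta|^2)$ provides entire functions $H_{j,l}$ with $\sum H_{j,l}F_{j,l}=1$ and $|H_{j,l}|\leq Ce^{Cp}$.

Choose $\vartheta$ with $\widehat\vartheta\in C_c^\infty((-1,1)^2)$ and $\widehat\vartheta(0)=1$. Then $\vartheta$ is entire of exponential type, it decreases rapidly in the real directions, and $\sum_{k\in\Z^2}\vartheta(\,\cdot\,+k)=1$. Replacing $H_{j,l}$ by $\sum_{k\in\Z^2}(\vartheta H_{j,l})(\,\cdot\,+k)$, we may assume that $H_{j,l}$ is $\Z^2$-periodic and $|H_{j,l}|\leq Ce^{CP}$. Define
\[
\Gamma(z,\zeta)=\frac13\sum_{j,l=0}^2H_{j,l}(z-j/3,\zeta)\,Z\psi(z+(l-j)/3,-\zeta).
\]
Then $Z\psi(z,\zeta)\Gamma(z,\zeta)=\frac13\sum_{j,l}(H_{j,l}F_{j,l})(z-j/3,\zeta)$. By periodicity,
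\begin{equation}\label{bezout}
\sum_{m=0}^2Z\psi(z+m/3,\zeta)\,\Gamma(z+m/3,\zeta)=1 .
\end{equation}

Let $g(z)=\int_0^1\Gamma(z,\zeta)\,d\zeta$. Since $\Gamma(z+1,\zeta)=e^{-2\pi i\zeta}\Gamma(z,\zeta)$, the numbers $g(z+k)$, $k\in\Z$, are the Fourier coefficients of the periodic function $\Gamma(z,\,\cdot\,)$. Thus $\Gamma(z,\zeta)=Zg(z,-\zeta)$. Shifting the path of integration, we obtain for $\re z\in[0,1]$ and some $\delta'>0$ that
\[
|g(z+k)|\leq Ce^{C|\im z|^a}\inf_{t\geq0}e^{Ct^b-2\pi|k|t}\leq Ce^{C|\im z|^a-\delta'|k|^a}.
\]
Hence $g\in\SSS^r_s$. Comparing Fourier coefficients in \eqref{bezout} gives
\[
\sum_{m\in\Z}\psi(x+k-m/3)\,g(x-m/3)=\delta_{k,0},\qquad x\in\R,\ k\in\Z .
\]
Let $\gamma=\overline g$ on $\R$, so that $\gamma\in\SSS^r_s$. For every Schwartz function $f$, Poisson's formula yields
\begin{align*}
\sum_{m,n\in\Z}(f,E_nT_{m/3}\psi)_{L^2}E_nT_{m/3}\gamma(x)
&=\sum_{k\in\Z}f(x+k)\sum_{m\in\Z}\overline{\psi(x+k-m/3)g(x-m/3)}\\
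&=f(x).
\end{align*}
The left-hand side defines a bounded operator on $L^2(\R)$, because $\psi$ and $\gamma$ are Schwartz functions. The identity therefore extends to all $f\in L^2(\R)$.
\end{proof}

\end{document}
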